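\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Near-Optimal Compression\\ for the Planar Graph Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many bits are needed to record the distances among $k$ terminals in an unweighted planar graph on $n$ vertices? Abboud, Gawrychowski, Mozes, and Weimann [SODA'18] proved that $\tilde O(\sqrt{kn})$ bits suffice. Their proof cuts the graph into nested slices and runs two interleaved recursions in each slice.

We give a short proof. We fill each face with concentric cycles, take one standard $r$-division of the resulting triangulation, and encode each region on its own with a single elementary lemma. The encoding has $O(\sqrt{kn}\log n)$ bits, which leaves only one logarithmic factor between the upper and lower bounds.
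\end{abstract}

\section{Introduction}

The distances among a few vertices of a planar graph carry much less information than either the graph or the distance matrix might suggest. This paper gives a simple explanation of that fact. The problem is the following.

\begin{definition}[Planar Graph Metric Compression \cite{AGMW}]
The input is an unweighted undirected planar graph $G$ on $n$ vertices, and a set $S$ of $k$ vertices called \emph{terminals}. The output is a bit string from which a fixed decoder, with no access to $G$, can compute $d_G(s,t)$ for all $s,t\in S$.
\end{definition}

Writing down the distance matrix or the graph takes $\tilde O(\min\{k^2,n\})$ bits, where $\tilde O(\cdot)$ hides factors polylogarithmic in $n$. Gavoille, Peleg, P\'erennes, and Raz \cite{GPPR} showed that this is essentially optimal if edges may have weights. Without weights, their construction gives a lower bound of only $\Omega(\min\{k^2,\sqrt{kn}\})$ bits (see \cite[Section~4]{AGMW}). The main theorem of Abboud, Gawrychowski, Mozes, and Weimann \cite{AGMW} is that this smaller bound is tight up to logarithmic factors.

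Their proof rests on the \emph{unit-Monge} property, which makes the distances along a face of unit-length edges highly compressible. The obstacle is that a small separator may have to jump across large faces, and then the property is lost. To get around this, they decompose the graph into slices, each of which may have many holes. They prove that every region of a slice has either a good separator or a ``disposable'' hole, and they alternate between a recursion that separates terminals and one that eliminates holes. Correctness follows from a case analysis of how a shortest path meets these objects. We first review the related work that has appeared since.

\paragraph{Emulators.}
Chang, Gawrychowski, Mozes, and Weimann \cite{CGMW} turned the encoding into a weighted directed graph of size $\tilde O(\sqrt{kn})$. Theirs is the only other proof of the theorem that we know of. It retains the slices, the disposable holes, and both recursions.

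\paragraph{Distances to a Face.}
Li and Parter \cite{LP} studied the distances from $t$ arbitrary vertices to a face of length $L$. By the work of Mozes, Wallheimer, and Weimann \cite{MWW} and of Fredslund-Hansen, Mozes, and Weimann \cite{FMW}, these can be stored in $\tilde O(L^2+t)$ bits. In our setting the faces are long and the other vertices are few, so we need the opposite tradeoff, $\tilde O(t^2+L)$.

\paragraph{Labeling Schemes.}
Very recently, Alstrup and Jensen \cite{AJ} and, independently, Rotbart and Adjiashvili \cite{RA} obtained distance labels of $\tilde O(n^{1/3})$ bits for unweighted planar graphs. Storing the labels of the terminals takes $\tilde O(kn^{1/3})$ bits. This does not recover the theorem, since $kn^{1/3}>\sqrt{kn}$ throughout the nontrivial range $k>n^{1/3}$.

\subsection{Our Results}

We reprove the main theorem of \cite{AGMW}, with a slightly better bound.

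\begin{theorem}\label{thm:main}
The exact distances among any $k$ terminals of an unweighted undirected planar graph on $n$ vertices can be encoded in $O(\sqrt{kn}\log n)$ bits. Encoding and decoding take polynomial time.
\end{theorem}

This is $O(\sqrt{kn})$ words, whereas the original encoding takes $O(\sqrt{kn}\log^2 n)$ words, as counted in \cite{CGMW}. Apart from basic facts about plane graphs, the only result we quote is the existence of $r$-divisions with few holes, a standard separator theorem that says nothing about distances. We do not revisit the second result of \cite{AGMW}, which concerns query time.

\subsection{Technical Overview}

Let $w\approx\sqrt{n/k}$. We aim for $O(n/w^3)$ regions, each described by $O(w^2)$ words, for a total of $O(n/w)=O(\sqrt{kn})$ words. There are two ideas.

The first is to make it expensive for a separator to jump across a face. We fill every face with $w$ concentric rings of unit edges around a central \emph{hub}. This gives a triangulation with $O(nw)$ vertices in which only the edges at hubs are long. An $r$-division with $r=w^4$ has $O(n/w^3)$ regions, with boundaries of size $O(w^2)$. Reaching a hub from $G$ takes more than $w$ steps. Hence the vertices of $G$ on the boundary of a region lie in just $O(w)$ connected pieces made of unit edges.

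The second idea is to recover distances by sorting. Let $X$ consist of one vertex from each piece, and the terminals in the interior of the region. We arrange that $|X|=O(w)$, so we can afford $O(1)$ words for each pair in $X$ and for each boundary edge. When we step along a unit boundary edge, the distance to each vertex of $X$ changes by $-1$, $0$, or $1$. By planarity, $O(1)$ words for a pair in $X$ let us compare its two changes at \emph{every} step. So the decoder can sort $X$ by change, and it only needs to be told how many vertices take each value.

Several ingredients are borrowed. The parameter $w$, the use of boundaries with many real edges and few jumps, and the unit-Monge encoding come from \cite{AGMW}. Har-Peled \cite{HP} fills faces with grids before applying a separator theorem, to obtain separator bounds in terms of face sizes like those of Gazit and Miller \cite{GM}. Lemma~\ref{lem:monotone} is the usual crossing argument behind the Monge property; forms of it appear in \cite{Cabello,LP,MWW} and underlie \cite{AJ,RA}. To our knowledge, the sorting argument and the reduction to a single $r$-division are new.

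\section{Preliminaries}

All graphs are simple and undirected, and plane graphs are drawn on the sphere. Each face of a connected plane graph is bounded by a closed walk. This walk may repeat vertices, so we distinguish its \emph{positions} from its vertices. A \emph{word} is $O(\log n)$ bits. Our graphs have $n^{O(1)}$ vertices and positive integer edge lengths at most $n$, so a word can hold a vertex name, a position, or a distance.

A \emph{region} $R$ of a plane triangulation $T$ is a connected subgraph of $T$. A \emph{hole} of $R$ is a face of $R$ that is not a face of $T$. The \emph{boundary} $\partial R$ is the subgraph formed by the walks around the holes. If a vertex $v$ of $R$ is not in $\partial R$, then all faces of $R$ around $v$ are faces of $T$, so $R$ contains every edge of $T$ at $v$.

\begin{theorem}[$r$-division with few holes \cite{KMS}]\label{thm:division}
Given a plane triangulation $T$ on $N$ vertices and $r\ge1$, one can cover the edges of $T$ by $O(1+N/r)$ regions in linear time, so that for every region $R$:
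\begin{enumerate}
\item $R$ has $O(r)$ vertices and $O(1)$ holes, and $\partial R$ has $O(\sqrt r)$ vertices;
\item every edge that $R$ shares with another region is in $\partial R$.\footnote{This is Theorem~1 in the arXiv version of \cite{KMS}, with the remark on connectivity that follows it. There $r$ is at least a constant and less than $N$. For smaller $r$ use that constant, and for $r\ge N$ take $T$ as the only region.}
\end{enumerate}
\end{theorem}

A vertex $v$ that $R$ shares with another region is also in $\partial R$. Otherwise all edges at $v$ would be in $R$ but not in $\partial R$, and one of them belongs to the other region.

\subsection{Distances around a face}

In this subsection $H$ is a connected plane graph with edge lengths, and $d$ denotes distance in $H$. We first show that a difference of two distance functions rises once and falls once around any face (Lemma~\ref{lem:monotone}). We then use this to encode distances (Lemma~\ref{lem:encode}).

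\begin{lemma}\label{lem:monotone}
For vertices $x,y$ of $H$, let $g_{xy}(v)=d(x,v)-d(y,v)$. On the walk around a face, choose distinct positions $p$ and $q$ at which $g_{xy}$ is smallest and largest, respectively. Then $g_{xy}$ is nondecreasing along each of the two arcs of the walk from $p$ to $q$.
\end{lemma}

\begin{proof}
Write $g=g_{xy}$. If $z$ is on a shortest $x$-to-$v$ path, then $d(x,z)=d(x,v)-d(z,v)$ and $d(y,z)\ge d(y,v)-d(z,v)$, so $g(z)\le g(v)$. Symmetrically, if $z$ is on a shortest $y$-to-$v$ path, then $g(z)\ge g(v)$.

Let $v_i$ be the vertex at position $i$. Suppose that $i$ precedes $j$ on one of the two arcs, and that $g(v_i)>g(v_j)$. Then $p,i,j,q$ are four distinct positions, in this cyclic order. Shortest paths from $x$ to $v_p$ and $v_j$ form a $v_p$-to-$v_j$ walk on which $g\le g(v_j)$. Shortest paths from $y$ to $v_i$ and $v_q$ form a $v_i$-to-$v_q$ walk on which $g\ge g(v_i)$. The two walks are therefore vertex-disjoint. But their ends alternate around a face, which contradicts planarity.
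\end{proof}

\begin{lemma}\label{lem:encode}
Fix $O(1)$ faces of $H$ whose walks have $L$ steps in total. Call an edge \emph{short} if it lies on one of these walks and has length $1$. Let $X$ be any set of vertices of $H$, and let $Y\supseteq X$ be the set of vertices reachable from $X$ along short edges. Then all distances among $Y$ can be encoded in $O(|X|^2+L)$ words.
\end{lemma}

\begin{proof}
Orient the short edges arbitrarily. For a short edge $uv$, let
\[
\delta_{uv}(z)=d(v,z)-d(u,z)\in\{-1,0,1\}.
\]
We store $X$, the walks with their short edges marked, and the following.
\begin{itemize}
\item \textbf{Pair data.} For every $x,y\in X$, store $d(x,y)$. For each fixed face, also store the positions $p,q$ of Lemma~\ref{lem:monotone} for $g_{xy}$.
\item \textbf{Edge data.} For every short edge $uv$, store how many vertices of $X$ have $\delta_{uv}$ equal to $-1$, to $0$, and to $1$. For each fixed face, also store the sequence of values of $\delta_{uv}$ along its walk. Since $\delta_{uv}=g_{vu}$, Lemma~\ref{lem:monotone} shows that this sequence changes value at most four times, so it takes $O(1)$ words.
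\end{itemize}
The total is $O(|X|^2+L)$ words.

The decoder first recovers $\delta_{uv}$ on $Y$, for each short edge $uv$. The vertices of $Y\setminus X$ lie on the fixed faces, so their values are in the edge data. For $x,y\in X$ we have
\[
\delta_{uv}(x)-\delta_{uv}(y)=g_{xy}(v)-g_{xy}(u).
\]
Now $uv$ is a step of one of the walks, and the pair data tells us whether this step leads toward $q$ or toward $p$. By Lemma~\ref{lem:monotone}, $\delta_{uv}(x)\ge\delta_{uv}(y)$ in the first case, and $\delta_{uv}(x)\le\delta_{uv}(y)$ in the second. With these comparisons, merge sort arranges $X$ in nondecreasing order of $\delta_{uv}$. (Ties are harmless: a merge only needs to pick one of two elements that is no larger than the other.) The three stored counts then determine $\delta_{uv}$ on $X$.

Thus, for any $z\in Y$ and any short edge $uv$, each of $d(u,z)$ and $d(v,z)$ determines the other. By following short edges, the decoder can extend the distances from $z$ to $X$ to the distances from $z$ to all of $Y$. It does this first for every $z\in X$, starting from the pair data. This yields all distances between $X$ and $Y$, so it can then do the same for every $z\in Y$.
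\end{proof}

\section{The Encoding}

We now prove Theorem~\ref{thm:main} by giving an encoding of $O(\sqrt{kn})$ words. We may assume that $G$ is connected. Indeed, components with $n_i$ vertices and $k_i\geq 1$ terminals can be encoded separately, and $\sum_i\sqrt{k_in_i}\le\sqrt{kn}$ by Cauchy--Schwarz. We may also assume that $n\ge3$ and $k\ge n^{1/3}$, since otherwise the distance matrix takes $O(k^2)=O(\sqrt{kn})$ words. Fix an embedding of $G$, and let
\[
w=\big\lceil\sqrt{n/k}\,\big\rceil .
\]

\begin{lemma}\label{lem:pad}
$G$ extends to a plane triangulation $T$ on $O(nw)$ vertices, with some of the new vertices designated as \emph{hubs}, such that:
\begin{enumerate}
\item[(a)] if edges incident to hubs have length $n$ and all other edges have length $1$, then $d_T(u,v)=d_G(u,v)$ for all vertices $u,v$ of $G$;
\item[(b)] every path from a vertex of $G$ to a hub has at least $w$ internal vertices;
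\item[(c)] every terminal has degree at least $w^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a face of $G$ with walk $v^0_1,\dots,v^0_\ell$, where $\ell\ge3$ and subscripts are modulo $\ell$. Inside it draw $w$ nested cycles $v^j_1,\dots,v^j_\ell$ of new vertices, for $j=1,\dots,w$. We call them \emph{rings}. Join $v^j_i$ to $v^{j-1}_i$ and $v^{j-1}_{i+1}$, and join all vertices of the last ring to a new hub. Doing this in every face gives a simple triangulation. It has $O(nw)$ vertices, because the face walks of $G$ have fewer than $6n$ steps in total.

For (a), a path through a hub is longer than any distance in $G$. A path between vertices of $G$ that avoids the hubs is mapped by $v^j_i\mapsto v^0_i$ to a walk in $G$ that has the same ends and is no longer.

To obtain (c), repeat the following $w^3$ times for each terminal: pick a triangular face at the terminal, and insert a new vertex adjacent to its three corners. No corner is a hub, so the corners are already pairwise joined by unit edges, and no distance changes. This adds $kw^3\le4nw$ vertices.

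Finally, (b) holds because the $w$ rings around a hub are disjoint cycles, each separating that hub from $G$.
\end{proof}

Give $T$ the lengths in (a), and apply Theorem~\ref{thm:division} with $r=w^4$. In each region $R$ we will use Lemma~\ref{lem:encode} with the holes as the fixed faces. The short edges of $R$ are then the edges of $\partial R$ that are not incident to a hub.

\begin{lemma}\label{lem:few}
Every region $R$ has a set $X_R$ of $O(w)$ vertices with the following property. The set $Y_R$ of vertices reachable from $X_R$ along short edges contains all terminals in $R$ and all vertices of $G$ in $\partial R$.
\end{lemma}

\begin{proof}
First put in $X_R$ the terminals of $R$ that are not in $\partial R$. Each of them has all its edges in $R$, and has at least $w^3$ edges by (c). Since $R$ is planar, it has $O(w^4)$ edges. So there are $O(w)$ such terminals.

Next delete the hubs from $\partial R$. Call a component of what remains a \emph{piece} if it contains a vertex of $G$, and put one vertex of each piece in $X_R$. Now $Y_R$ is as required, and it remains to count the pieces. Only $O(1)$ pieces are entire components of $\partial R$, because $R$ has $O(1)$ holes. Any other piece contains a neighbor of a hub as well as a vertex of $G$, so it has at least $w$ vertices by (b). The pieces are disjoint and $\partial R$ has $O(w^2)$ vertices, so there are $O(w)$ pieces.
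\end{proof}

\paragraph{The encoding.}
For every region $R$, store the distances in $R$ among the vertices of $Y_R$, using Lemma~\ref{lem:encode} with $H=R$ and $X=X_R$. A vertex has the same name in all regions, and the vertices of $G$ keep their original names.

\paragraph{Correctness.}
The decoder builds a graph $D$ that has an edge $uv$ of length $d_R(u,v)$ for every region $R$ and all distinct $u,v\in Y_R$, keeping the shortest among parallel edges. Given terminals $s$ and $t$, it returns $d_D(s,t)$.

Every edge of $D$ represents a path in $T$, so $d_D(s,t)\ge d_T(s,t)=d_G(s,t)$ by (a). Conversely, take a shortest $s$-to-$t$ path in $G$. Assign each of its edges to a region containing it, and cut the path wherever the assigned region changes. Each resulting subpath lies in one region $R$. Each of its ends is either a terminal, or a vertex of $G$ that $R$ shares with another region and that is therefore in $\partial R$. By Lemma~\ref{lem:few}, both ends are in $Y_R$, so $D$ joins them by an edge no longer than the subpath. Hence $d_D(s,t)\le d_G(s,t)$.

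\paragraph{The encoding size.}
The planar graph $\partial R$ has $O(w^2)$ vertices, and hence $O(w^2)$ edges. Each edge occurs at most twice on the walks around the holes, so $L=O(w^2)$. Since $|X_R|=O(w)$, Lemma~\ref{lem:encode} uses $O(w^2)$ words per region. There are $O(1+nw/w^4)$ regions, so the total number of words is
\[
O\Big(w^2+\frac nw\Big)=O\Big(\frac nk+\sqrt{kn}\Big)=O\big(\sqrt{kn}\big),
\]
where the last step uses $k\ge n^{1/3}$. All steps of the encoder and the decoder take polynomial time. This proves Theorem~\ref{thm:main}. \qed

\end{document}
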